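\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A three-point proof of the gradient estimate]{A three-point maximum principle proof of the gradient estimate for $\Delta_pv+av^q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Wang and Wei used Nash--Moser iteration to prove a Cheng--Yau type estimate for positive solutions of $\Delta_pv+av^q=0$ under a lower Ricci bound. We prove their theorem in full by examining the maximum of one explicit function of three points. Curvature enters only through the second variation of arc length. The proof uses no Bochner formula, Sobolev inequality, integral estimate or iteration.
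\end{abstract}
\maketitle

\section{Introduction}

A bound for $|\nabla\log v|$ says a great deal about a positive solution $v$ of an elliptic equation. Along a geodesic it gives a Harnack inequality, and on large balls it gives a Liouville theorem. This note is about such a bound for
\begin{equation}\label{eq}
\Delta_pv+av^q=0,\qquad \Delta_pv=\di(|\nabla v|^{p-2}\nabla v),
\end{equation}
on a complete Riemannian manifold, with $p>1$ and $a,q\in\R$.

For $a=0$ and $p=2$ the bound is due to Cheng and Yau \cite{CY}, who applied the maximum principle to the gradient multiplied by a cutoff. For $p\ne2$ this procedure produces the Hessian of the distance function in the direction $\nabla v$, which a lower Ricci bound does not control. Kotschwar and Ni \cite{KN} therefore assumed a lower bound on the sectional curvature. Wang and Zhang \cite{WZ} weakened this to a Ricci bound by turning to Moser iteration and Saloff-Coste's Sobolev inequality \cite{SC}. Their method was carried over to $a\neq0$ in \cite{ZY,WW,HGG} and by He, Wang and Wei, whose main result is the following. It is stated in their paper for $n>2$.

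\begin{thm}[{\cite[Theorem 1.1]{HWW}}]\label{main}
Let $(M,g)$ be a complete manifold of dimension $n\ge2$ with $\ric\ge-(n-1)\kappa g$, $\kappa\ge0$. Let $p>1$, and suppose that
\begin{equation}\label{cond1}
a\left(\frac{n+1}{n-1}-\frac q{p-1}\right)\ge0
\end{equation}
or
\begin{equation}\label{cond2}
p-1<q<\frac{n+3}{n-1}(p-1).
\end{equation}
Then every positive solution $v$ of \eqref{eq} on a geodesic ball $B_R(o)$ satisfies
\[
\sup_{B_{R/2}(o)}\frac{|\nabla v|^2}{v^2}\le c(n,p,q)\frac{(1+\sqrt\kappa R)^2}{R^2}.
\]
\end{thm}

For $a>0$ the estimate is now known for every Sobolev-subcritical $q$. This was shown by Lu \cite{Lu} for $p=2$ and by Sun, Wang and Zhang \cite{SWZ} for all $p>1$; see \cite{HSWZ,HW} for more general nonlinearities. For $p\neq2$, every proof of Theorem \ref{main} or of these extensions that we know combines a Bochner-type identity with a Sobolev inequality. This includes the local maximum principle of Hao and Wang \cite[Lemma 2.2]{HW}, which rests on an auxiliary Dirichlet problem and the Sobolev inequality.

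Our purpose is to give a short pointwise proof that needs neither tool. Conditions \eqref{cond1} and \eqref{cond2} are instances of one monotonicity hypothesis, so we treat them together.

\begin{thm}\label{general}
Let $(M,g)$ and $p$ be as in Theorem \ref{main}. Let $f\in C^1(0,\infty)$, and suppose that $\tau\mapsto\tau^{-m}f(\tau)$ is nonincreasing for some $m$ with
\[
p-1<m<\frac{n+3}{n-1}(p-1).
\]
Then every positive solution of $\Delta_pv+f(v)=0$ on $B_R(o)$ satisfies
\[
\sup_{B_{R/2}(o)}\frac{|\nabla v|}{v}\le C(n,p,m)\frac{1+\sqrt\kappa R}{R}.
\]
\end{thm}

The Harnack inequality and the Liouville theorem of \cite{HWW} follow as usual.

\begin{cor}\label{cor}
In the setting of Theorem \ref{main}, a positive solution of \eqref{eq} on all of $M$ satisfies $v(x)\le e^{C(n,p,q)\sqrt\kappa\,d(x,y)}v(y)$ for all $x,y\in M$. If $\kappa=0$, then $v$ is constant and $a=0$.
\end{cor}

\begin{rem}
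The contribution of this note is the proof. For positive $f$, an estimate under the hypothesis of Theorem \ref{general} was obtained by iteration by He, Sun and Wang \cite[Theorem 2.4]{HSW}. Our argument does not reach the larger range of \cite{Lu,SWZ}.
\end{rem}

The closest earlier work in method is that of Andrews and Xiong \cite{AX}. They prove global gradient bounds for quasilinear equations, on compact manifolds and on manifolds of bounded geometry, by comparing the values of a solution at two points $x,y$. From them we take the device of moving $x$ and $y$ separately along the geodesic joining them, and together across it by weighted parallel fields, so that only the Ricci curvature appears. The use of a strictly concave modulus goes back to Ishii and Lions \cite{IL}, and the use of upper barriers for distances to Calabi \cite{Ca}. The final rescaling is the familiar point-picking argument; compare \cite{PQS}.

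What we add is a way to localize. A cutoff evaluated at $x$ or $y$ would meet the linearized $p$-Laplacian, and the uncontrolled Hessian would return. We evaluate the cutoff at a third point $z$, joined to $x$ and $y$ by geodesics. The equation is not used at $z$, so we may move $z$ equally in all directions, and only the \emph{Laplacian} of the cutoff appears. (Three-point functions are classical in a different problem, the convexity of solutions \cite{Ko}.)

Section 2 rewrites the equation and records the second variation formula in the form we need. Section 3 contains the three-point argument and the proofs of the results above.

\section{Preliminaries}

Manifolds are connected and without boundary, and $d$ is the Riemannian distance. We use the same notion of solution as \cite{HWW}.

\begin{defn}
A positive solution of $\Delta_pv+f(v)=0$ on an open set $\Omega$ is a positive function $v\in C^1(\Omega)$ such that
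\[
\int_\Omega|\nabla v|^{p-2}\langle\nabla v,\nabla\varphi\rangle=\int_\Omega f(v)\varphi
\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
\end{defn}

Near a point where $\nabla v\ne0$ the equation is uniformly elliptic. Hence, for $f\in C^1$, classical interior regularity \cite[Chapter 4]{LU} shows that $v$ is $C^2$ on $\{\nabla v\neq0\}$. This qualitative fact, on which the earlier proofs also rely, is all the elliptic theory we use.

Let $v$, $f$ and $m$ be as in Theorem \ref{general}, and put
\begin{equation}\label{gamma}
u=(p-1)\log v,\qquad \gamma=\frac m{p-1}-1\in\Big(0,\frac4{n-1}\Big).
\end{equation}
Where $\nabla u\ne0$, write
\[
\nu=\frac{\nabla u}{|\nabla u|},\qquad u_{\nu\nu}=\nabla^2u(\nu,\nu),\qquad \Delta^\perp u=\Delta u-u_{\nu\nu}.
\]
We have $|\nabla v|^{p-2}\nabla v=(p-1)^{1-p}e^u|\nabla u|^{p-2}\nabla u$. Taking the divergence and dividing by $v^m=e^{(1+\gamma)u}$ gives
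\begin{equation}\label{equ}
e^{-\gamma u}|\nabla u|^{p-2}\Big(\Delta^\perp u+(p-1)u_{\nu\nu}+|\nabla u|^2\Big)=h(u)
\quad\text{on }\{\nabla u\ne0\},
\end{equation}
where $h(u)=-(p-1)^{p-1}v^{-m}f(v)$ is a \emph{nondecreasing} function of $u$. No other property of $h$ will be used. Replacing $g$ by $L^2g$, with $L>0$ constant, only replaces $h$ by $L^{-p}h$.

The next lemma lets one endpoint of a geodesic drag the other.

\begin{lem}\label{drag}
Let $\sigma:[0,s]\to M$, $s>0$, be a unit speed geodesic from $z$ to $x$, and let $\theta\in C^\infty[0,s]$ with $\theta(0)=1$. Near $z$ there are a smooth map $\hat x$ into $M$ and a smooth function $\hat s$ such that
\[
\hat x(z)=x,\qquad \hat s(z)=s,\qquad d(z',\hat x(z'))\le\hat s(z'),
\]
and such that, at $z$,
\begin{equation}\label{var1}
|\nabla\hat s|=1,\qquad
\Delta\hat s=\int_0^s\Big((n-1)(\theta')^2-\theta^2\ric(\sigma',\sigma')\Big)\,dr.
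\end{equation}
If $\theta(s)=0$, then $\hat x\equiv x$. If $u$ is $C^2$ near $x$ and $\nabla u(x)$ is a nonzero multiple of $\sigma'(s)$, then
\begin{equation}\label{var2}
\Delta(u\circ\hat x)(z)=\theta(s)^2\,\Delta^\perp u(x).
\end{equation}
\end{lem}

\begin{proof}
Let $E_1,\dots,E_n$ be a parallel orthonormal frame along $\sigma$ with $E_n=\sigma'$. Use normal coordinates $z'=\exp_z\sum_i\xi_iE_i(0)$, so that $\Delta=\sum_i\partial_i^2$ at $z$. The curve
\[
r\longmapsto\exp_{\sigma(r)}\Big(\theta(r)\sum_{i<n}\xi_iE_i(r)+\Big(1-\frac rs\Big)\xi_nE_n(r)\Big),\qquad 0\le r\le s,
\]
starts at $z'$. Let $\hat x(z')$ be its endpoint and $\hat s(z')$ its length. Both are smooth for small $\xi$.

On the $\xi_n$-axis, $\hat x=x$ and $\hat s=s-\xi_n$. On the $\xi_i$-axis, $i<n$, we have a normal variation of $\sigma$ whose transversal curves are geodesics. The variation formulas for arc length therefore have no boundary terms, and at $\xi=0$ they give
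\[
\partial_i\hat s=0,\qquad
\partial_i^2\hat s=\int_0^s\big((\theta')^2-\theta^2\sec(E_i,\sigma')\big)\,dr .
\]
On the same axis $\hat x=\exp_x(\theta(s)\xi_iE_i(s))$, so $\partial_i^2(u\circ\hat x)=\theta(s)^2\nabla^2u(E_i,E_i)$. Summing over $i$ proves the lemma.
\end{proof}

\section{Proof of main theorem}

\subsection{The three-point argument}

We first show that $|\nabla u|$ cannot come close to its upper bound at the centre of a large ball.

\begin{lem}\label{key}
Let $n\ge 2$, $p>1$ and $0<\gamma<4/(n-1)$. There is $\eps=\eps(n,p,\gamma)\in(0,\frac12)$ such that the following holds with $N=\eps^{-3}$. Let $M^n$ be complete. Let $u\in C^1(B_{2N}(x_0))$ be $C^2$ where $\nabla u\neq0$ and satisfy \eqref{equ} with $h$ nondecreasing. If
\[
|\nabla u|\le1\quad\text{and}\quad\ric\ge-(n-1)N^{-2}g\qquad\text{on }B_{2N}(x_0),
\]
then $|\nabla u|(x_0)\le1-\eps$.
\end{lem}

\begin{proof}
Throughout, $C$ and the constants in $O(\cdot)$ depend only on $n,p,\gamma$, and $\eps$ is small in terms of these three numbers. Suppose that $|\nabla u|(x_0)>1-\eps$. Put $\psi=N^{-2}d(x_0,\cdot)^2$, and define
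\begin{gather*}
F(s,t,w)=\ell+\eps(\ell^3-\ell^2-\ell)+\eps^2(s-t)^2+\ell w,\qquad \ell=s+t,\\
Z(x,y,z)=u(x)-u(y)-F\big(d(z,x),\,d(z,y),\,\psi(z)\big).
\end{gather*}
The terms $\eps\ell^3$ and $\ell w$ will confine the maximum of $Z$, and $\eps^2(s-t)^2$ will keep $z$ away from $x$ and $y$. The concave term $-\eps\ell^2$ will absorb the errors when $\ell$ is small.

\medskip\noindent\textbf{Step 1: locating the maximum.}
Maximize $Z$ over the compact set
\[
d(x_0,z)\le N,\qquad d(z,x)+d(z,y)\le2 .
\]
The maximum is positive, because
\[
Z(\exp_{x_0}(r\nu),x_0,x_0)=\big(|\nabla u|(x_0)-1+\eps\big)r+o(r)\qquad\text{as }r\downarrow0 .
\]
From now on $(x,y,z)$ is a maximum point, $s=d(z,x)$, $t=d(z,y)$, and $F$ and its derivatives are evaluated at $(s,t,\psi(z))$. Let $\sigma_x$ and $\sigma_y$ be unit speed minimizing geodesics from $z$ to $x$ and to $y$. They lie in $B_{2N}(x_0)$, so
\[
F<u(x)-u(y)\le\ell .
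\]
This forces $\ell>0$ and $0\le\psi(z)<\eps(1+\ell-\ell^2)\le\frac54\eps$. In particular $\ell<2$ and $d(x_0,z)<N$, so the maximum is interior. Moreover,
\begin{equation}\label{sizes}
\begin{gathered}
u(x)-u(y)=(1+O(\eps))\,\ell,\\
F_s=1+O(\eps),\qquad F_t=1+O(\eps),\qquad F_s-F_t=4\eps^2(s-t)=O(\eps^2\ell).
\end{gathered}
\end{equation}

Both $s$ and $t$ are positive. Indeed, suppose $t=0$, and move $z$ a small distance $r$ along $\sigma_x$. Then $(s,t)$ becomes $(\ell-r,r)$, while $\psi$ grows by at most $2\eps^3r$. So the change in $F$ is at most $-(4\eps^2-2\eps^3)\ell r+4\eps^2r^2<0$, contradicting maximality. The case $s=0$ is symmetric.

Finally, $F_s$, $F_t$ and $F_w=\ell$ are positive. Hence \emph{the local maximum persists if the arguments of $F$ are replaced by continuous upper bounds that agree with them at the maximum point.} This disposes of all cut loci below.

\medskip\noindent\textbf{Step 2: moving $x$ and $y$.}
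For small $\delta>0$, the function $s-\delta+d(\sigma_x(s-\delta),\cdot)$ is a smooth upper bound for $d(z,\cdot)$ near $x$. Its gradient at $x$ is $\sigma_x'(s)$, and it equals $r$ at $\sigma_x(r)$ for $r$ near $s$. The first derivative test in $x$, and in the same way in $y$, gives
\begin{equation}\label{first}
\nabla u(x)=F_s\,\sigma_x'(s),\qquad \nabla u(y)=-F_t\,\sigma_y'(t).
\end{equation}
These vectors are nonzero, so $u$ is $C^2$ and satisfies \eqref{equ} near $x$ and $y$. The second derivative test along the two geodesics gives
\begin{equation}\label{second}
\max\{u_{\nu\nu}(x),\,-u_{\nu\nu}(y)\}\le F_{ss}=F_{tt}=-2\eps+6\eps\ell+2\eps^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: using the equation.}
Define $k$, $A$, $B$ and $I$ by
\begin{gather*}
k\ell=\gamma\big(u(x)-u(y)\big)-(p-2)\log\frac{F_s}{F_t},\\
A=e^{-ks},\qquad B=e^{kt},\qquad I=\int_{-t}^se^{-kr}\,dr .
\end{gather*}
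By \eqref{sizes}, $k=\gamma+O(\eps)>0$. Since $\ell<2$, it follows that
\[
0<A\le1\le B\le C,\qquad C^{-1}\ell\le I\le C\ell,\qquad B-A=kI .
\]
By \eqref{first} and the choice of $k$, the ratio of the values of $e^{-\gamma u}|\nabla u|^{p-2}$ at $x$ and at $y$ is $e^{-k\ell}=A/B$. As $u(x)>u(y)$, we have $h(u(x))\ge h(u(y))$, and \eqref{equ} yields
\[
A\big(\Delta^\perp u(x)+(p-1)u_{\nu\nu}(x)+F_s^2\big)\ge
B\big(\Delta^\perp u(y)+(p-1)u_{\nu\nu}(y)+F_t^2\big).
\]
From \eqref{sizes} and \eqref{second},
\begin{gather*}
BF_t^2-AF_s^2=kIF_t^2+A(F_t^2-F_s^2)=\gamma I+O(\eps\ell),\\
Bu_{\nu\nu}(y)-Au_{\nu\nu}(x)\ge(A+B)(2\eps-6\eps\ell-2\eps^2)\ge2\eps-C\eps(\ell+\eps).
\end{gather*}
Therefore
\begin{equation}\label{lower}
A\,\Delta^\perp u(x)-B\,\Delta^\perp u(y)\ge\gamma I+2(p-1)\eps-C\eps(\ell+\eps).
\end{equation}

\medskip\noindent\textbf{Step 4: moving $z$.}
We now bound the left side of \eqref{lower} from above. Apply Lemma \ref{drag} to $\sigma_x$ with $\theta=e^{-kr/2}$, obtaining $\hat x,\hat s$, and to $\sigma_y$ with $\theta=e^{kr/2}$, obtaining $\hat y,\hat t$. By \eqref{var1} and the Ricci bound, at $z$,
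\begin{equation}\label{index}
\begin{split}
F_s\Delta\hat s+F_t\Delta\hat t
&\le\max\{F_s,F_t\}\,(n-1)\Big(\frac{k^2}4+\eps^6\Big)I\\
&\le\frac{n-1}4\gamma^2I+C\eps\ell .
\end{split}
\end{equation}
The Laplacian comparison theorem provides a smooth $\hat\psi\ge\psi$ near $z$ with
\[
\hat\psi(z)=\psi(z),\qquad|\nabla\hat\psi|(z)\le2\eps^3,\qquad\Delta\hat\psi(z)\le3n\eps^6 .
\]
(If $z=x_0$, take $\hat\psi=\psi$. Otherwise let $\rho=d(z,x_0)<N$, and apply Lemma \ref{drag} with $\theta=1-r/\rho$ to a minimizing geodesic from $z$ to $x_0$. This gives $\hat\rho\ge d(x_0,\cdot)$ with $\rho\,\Delta\hat\rho(z)\le\frac43(n-1)$. Take $\hat\psi=N^{-2}\hat\rho^2$.)

The function $u\circ\hat x-u\circ\hat y-F(\hat s,\hat t,\hat\psi)$ has a local maximum at $z$, so its Laplacian there is nonpositive. By \eqref{first}, \eqref{var2} and the chain rule, this says that
\begin{align*}
A\,\Delta^\perp u(x)-B\,\Delta^\perp u(y)
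&\le F_s\Delta\hat s+F_t\Delta\hat t+\ell\,\Delta\hat\psi+2\langle\nabla\hat\psi,\nabla(\hat s+\hat t)\rangle\\
&\quad+\eps(6\ell-2)|\nabla(\hat s+\hat t)|^2+2\eps^2|\nabla(\hat s-\hat t)|^2 .
\end{align*}
Since $|\nabla(\hat s\pm\hat t)|\le2$, each of the last four terms is at most $C\eps(\ell+\eps)$. With \eqref{index} we get
\begin{equation}\label{upper}
A\,\Delta^\perp u(x)-B\,\Delta^\perp u(y)\le\frac{n-1}4\gamma^2I+C\eps(\ell+\eps).
\end{equation}

Comparing \eqref{lower} with \eqref{upper} gives
\[
\gamma\Big(1-\frac{n-1}4\gamma\Big)I+2(p-1)\eps\le C\eps(\ell+\eps).
\]
Since $0<\gamma<4/(n-1)$, $p>1$ and $I\ge C^{-1}\ell$, the left side is at least $c\,(\ell+\eps)$ for some $c=c(n,p,\gamma)>0$. This is a contradiction once $\eps<c/C$.
\end{proof}

\subsection{Rescaling}

\begin{proof}[\bf Proof of Theorem \ref{general}]
Take $u,\gamma$ from \eqref{gamma} and $\eps,N$ from Lemma \ref{key}. Put $\eta=\frac34R-d(o,\cdot)$. Let $\Lambda$ be the maximum of $\eta|\nabla u|$ over the compact ball $\{\eta\ge0\}$, attained at $x_0$. We may assume $\Lambda>0$. Set
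\[
\eta_0=\eta(x_0),\qquad L=\frac{\Lambda}{(1-\eps/2)\,\eta_0}.
\]
On the ball of radius $\eps\eta_0/2$ about $x_0$ we have $\eta\ge(1-\eps/2)\eta_0$, hence $|\nabla u|\le L$.

In the metric $\tilde g=L^2g$ this ball has radius at least $\eps\Lambda/2$, and on it
\[
|\nabla u|_{\tilde g}\le1,\qquad |\nabla u|_{\tilde g}(x_0)=1-\frac\eps2,\qquad \ric_{\tilde g}\ge-(n-1)\kappa L^{-2}\tilde g .
\]
Lemma \ref{key} therefore forces $\eps\Lambda/2<2N$ or $\kappa L^{-2}>N^{-2}$. In the first case $\Lambda<4\eps^{-4}$. In the second, $\Lambda\le L\eta_0\le\eps^{-3}\sqrt\kappa R$. Since $\eta\ge R/4$ on $B_{R/2}(o)$, we conclude that
\[
(p-1)\sup_{B_{R/2}(o)}\frac{|\nabla v|}v\le\frac{4\Lambda}R\le16\,\eps^{-4}\,\frac{1+\sqrt\kappa R}R .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $f(\tau)=a\tau^q$, the function $\tau^{-m}f(\tau)$ is nonincreasing exactly when $a(m-q)\ge0$. Apply Theorem \ref{general} with $m=\frac{n+1}{n-1}(p-1)$ if \eqref{cond1} holds, and with $m=q$ if \eqref{cond2} holds.
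\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Letting $R\to\infty$ in Theorem \ref{main} gives $|\nabla\log v|\le C(n,p,q)\sqrt\kappa$ on $M$. Integrate this along a minimizing geodesic from $y$ to $x$. If $\kappa=0$, then $v$ is a positive constant, and \eqref{eq} gives $a=0$.
\end{proof}

\end{document}
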